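\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan types of covers]{A Chevalley--Weil formula for the Jordan types\\ of covers with an arbitrary Galois group}
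\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic $p$. The genus and the ramification data determine the $k[G]$-modules $H^0(X,\Omega_X)$ and $H^1_{dR}(X)$ if the $p$-Sylow subgroups of $G$ are cyclic, but not in general. We show that for every $G$ they determine the generic Jordan types of both modules, and we give closed formulas. The formulas hold on all shifted cyclic subgroups outside an explicit arrangement of hyperplanes, cut out by the wild fundamental characters. They fail on this arrangement (for the de Rham cohomology, if $p>2$), so the modules remember these characters. We also compute local Jordan types along the arrangement, and deduce that the rank variety of any direct summand of $H^0(X,\Omega_X)$ is a union of linear subspaces.
\end{abstract}

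\maketitle

\section{Introduction}
Let a finite group $G$ act faithfully on a curve $X$ over an algebraically closed field~$k$. If $\# G$ is invertible in $k$, the formula of Chevalley and Weil \cite{CW} expresses the cohomologies of $X$, as representations of $G$, in terms of the genus and the ramification data. Suppose from now on that $k$ has characteristic $p>0$. Formulas of this kind are then known when $G$ has a cyclic $p$-Sylow subgroup. See \cite{Ta}, \cite{VM}, \cite{BCK} for the holomorphic differentials, the article of Garnek and Kontogeorgis \cite{GK} for the de Rham cohomology, and \cite{Ga4} for the crystalline cohomology. For other groups there are results on weakly ramified covers \cite{Ko}, on the Klein group \cite{BC}, and on the reduction to local terms \cite{Ga2}.

Two things stand in the way of a general formula. Firstly, $k[G]$ usually has wild representation type, so there is no list of indecomposable modules whose multiplicities could be computed. Secondly, Garnek \cite{Ga3} has shown that for $p>2$ and a non-cyclic $p$-Sylow subgroup, covers with the same ramification data can have non-isomorphic cohomologies. This leaves two questions. How much of the module structure do the ramification data determine for an arbitrary group? And what else does it depend on?

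In wild representation type one studies a module through its restrictions to \emph{shifted cyclic subgroups} (cf. \cite{Ca}, \cite{FPS}). Let $E=\langle\sigma_1,\ldots,\sigma_r\rangle\cong(\ZZ/p)^r$ be a non-trivial subgroup of $G$, let $I\subset k[E]$ be the augmentation ideal, and let
\begin{equation}\label{eqn:alpha}
\alpha\equiv a_1(\sigma_1-1)+\cdots+a_r(\sigma_r-1)\pmod{I^2},\qquad (a_1,\ldots,a_r)\in k^r\setminus\{0\}.
\end{equation}
Then $\alpha^p=0$, so the restriction $M|_\alpha$ of a $k[G]$-module $M$ to $k[\alpha]$ is a sum of Jordan blocks $J_1,\ldots,J_p$. This decomposition is the \emph{Jordan type} of $M$ at $\alpha$. Its value on a dense open set of elements $\alpha$ is the \emph{generic Jordan type} of $M|_E$. We say that $\alpha$ has \emph{full rank} if the $a_i$ are linearly independent over $\FF_p$. Every class modulo $I^2$ as in \eqref{eqn:alpha} is represented by an element of full rank for a unique subgroup of $E$.

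At a fixed point $P\in X^E$ with a uniformizer $t$, write
\[
\sigma(t)=t\cdot\big(1+\theta_P(\sigma)\,t^{m_P}+\cdots\big)\qquad(\sigma\in E),
\]
where $m_P$ is the first ramification jump of $E$ at $P$. We call the non-zero homomorphism $\theta_P:E\to k$ the \emph{wild fundamental character}, and we put $\theta_P(\alpha):=\sum_i a_i\theta_P(\sigma_i)$. The number $m_P$ is determined by the ramification data, while $\theta_P$ in general is not. We write $M\sim N$ if $M$ and $N$ are isomorphic up to free summands.

\begin{mainthm}
Let $G$ be any finite group acting faithfully on a curve $X$. Let $E\subset G$ be a non-trivial elementary abelian $p$-subgroup, and let $\alpha\in I$ have full rank.
\begin{enumerate}
\item If $X^E=\varnothing$, then $H^0(X,\Omega_X)|_\alpha\sim J_1$ and $H^1_{dR}(X)|_\alpha\sim J_1^2$.
\item Suppose that $X^E\ne\varnothing$ and that $\theta_P(\alpha)\neq0$ for every $P\in X^E$ with $m_P>1$. Then
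\begin{align}
H^1_{dR}(X)|_\alpha&\sim J_{p-1}^{\,d},\label{eqn:dR}\\
H^0(X,\Omega_X)|_\alpha&\sim J_1^{\,d_1}\oplus\cdots\oplus J_{p-1}^{\,d_{p-1}},\label{eqn:Hodge}
\end{align}
where
\[
d=\sum_{P\in X^E}(m_P+1)-2,\qquad
d_i=\sum_{P\in X^E}\left(\left\lfloor\frac{(i+1)m_P}{p}\right\rfloor-\left\lfloor\frac{i\,m_P}{p}\right\rfloor\right)-\llbracket i=p-1\rrbracket .
\]
\item Conversely, suppose that $\theta_P(\alpha)=0$ for some $P\in X^E$ with $m_P>1$. Then \eqref{eqn:Hodge} is false. If $p>2$, then \eqref{eqn:dR} is false as well.
\end{enumerate}
\end{mainthm}

The number of blocks $J_p$ follows from the genus of $X$. Thus for \emph{every} finite group, the genus and the ramification data determine the generic Jordan types of both cohomologies. For $r=1$ we recover the known formulas for $\ZZ/p$-covers (cf. \cite{Ta}, \cite{VM}, \cite{GK}). In rank two, Garnek \cite{Ga3} computed the generic Jordan type of the holomorphic differentials for one explicit family of covers. Main Theorem does not describe the whole $k[G]$-module, and by \cite{Ga3} no formula in the ramification data can do so.

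On the hyperplane $\theta_P=0$, the jump $m_P$ has to be replaced by finer invariants. In Theorem~\ref{thm:flag} we attach to $P$ a complete flag in $I/I^2$ and integers $m_P=s_1<\cdots<s_r$. They determine the local Jordan type at a suitable representative of every non-zero class in $I/I^2$. Related invariants of extensions with one ramification jump are the refined breaks of Byott and Elder \cite{BE} and of Elder and Keating \cite{EK}.

Recall that the \emph{rank variety} of a finite-dimensional $k[E]$-module $M$ consists of $0$ and the classes in $I/I^2$ of those $\alpha$ for which $M|_\alpha$ is not free. Every closed cone is the rank variety of some module (cf. \cite[II, \S5.9]{Be}).

\begin{Corollary}\label{cor:main}
Let $G$, $X$ and $E$ be as in Main Theorem.
\begin{enumerate}
\item The module $H^0(X,\Omega_X)$ determines, up to scalars, the set of characters $\theta_P$ for which $P\in X^E$, $m_P>1$ and $\theta_P(E)$ is not cyclic. If $p>2$, so does $H^1_{dR}(X)$.
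\item The rank variety of every direct summand of $H^0(X,\Omega_X)|_E$ is a finite union of linear subspaces.
\end{enumerate}
\end{Corollary}

Part (1) shows that the variation found by Garnek in one family is a general phenomenon. Part (2) bears on his question of what the direct summands of the cohomologies of curves look like \cite[Question~1.1]{Ga3}.

We now describe the proof. Up to free modules, the cohomology of $X$ is a sum of local terms, and only the points of $X^E$ survive restriction to $k[\alpha]$. To compute the local terms of the coherent cohomology, we filter the algebra of functions on $E$ by means of the coefficients of the series $\sigma(t)$. In effect this degenerates $E$ to a product of Frobenius kernels of the additive group, whose action can be written down. For the de Rham cohomology we compute the leading term of the extension class of the local de Rham complex. It is the Bockstein of $\theta_P$, and it plays the role of an Euler class: where it does not vanish, the de Rham complex may be replaced by the Frobenius twist of the ring of functions on the fixed \emph{scheme} (Theorem~\ref{thm:localization}). This is a wild analogue of the localization theorem in equivariant topology \cite{Qu}. The idea of studying this extension class comes from Deligne and Illusie \cite{DI}, whose work was applied to group actions on curves in \cite{Ga1}.

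\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:rep} collects the necessary representation theory. We study the local rings in Section~\ref{sec:local} and the local de Rham complex in Section~\ref{sec:dR}. Main Theorem and Corollary~\ref{cor:main} are proven in Section~\ref{sec:proof}. The last section treats the superelliptic curves of \cite{GK} with their full group of translations.

\section{Notation and preliminaries}\label{sec:notation}
Curves are smooth, projective and connected. Groups act on functions and forms from the left. The bracket $\llbracket\mc P\rrbracket$ equals $1$ if the statement $\mc P$ holds and $0$ otherwise. We use the following notation:
\begin{itemize}
\item $E$ is an elementary abelian $p$-group of rank $r\geq1$, and $I\subset k[E]$ is the augmentation ideal;
\item $E_k:=E\otimes_{\FF_p}k$ is identified with $I/I^2$ via $\sigma\mapsto\sigma-1$, and $\ol\alpha\in E_k$ is the class of $\alpha\in I$;
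\item $\langle f,\alpha\rangle$ is the value at $\alpha\in k[E]$ of the linear extension of a function $f:E\to k$.
\end{itemize}
If $f$ is a homomorphism and $\alpha\in I$, then $\langle f,\alpha\rangle$ depends only on $\ol\alpha$, and we denote it by $f(\alpha)$. This identifies $\Hom(E,k)$ with the dual of $E_k$. Note that $\alpha$ has full rank if and only if $\ol\alpha\notin E'_k$ for every proper subgroup $E'\subset E$.

In Sections~\ref{sec:local} and~\ref{sec:dR} the group $E$ acts faithfully on the $k$-algebra $\mc O:=k[[t]]$. We put $\Omega:=\mc O\,dt$ and let $\DR$ be the complex $d:\mc O\to\Omega$ in degrees $0$ and $1$. We define $m$ and $\theta$ as in the introduction. The kernel of $\theta$ is the lower ramification group $E_{m+1}$, and a change of $t$ multiplies $\theta$ by a scalar (cf. \cite[IV, \S2]{Se}). Each $\sigma-1$ raises valuations by at least $m$, so $I^2$ raises them by at least $2m$. Hence
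\begin{equation}\label{eqn:first_order}
\alpha\,t^n=n\,\theta(\alpha)\,t^{n+m}+\text{higher terms}\qquad(\alpha\in I,\ n\in\ZZ).
\end{equation}

\section{Modular representation theory}\label{sec:rep}
We work in the stable category of all $k[E]$-modules. It is the quotient of the bounded derived category by the bounded complexes of free modules (cf. \cite{Ri}). Thus a bounded complex defines an object in it, and we extend the symbol $\sim$ to mean isomorphism of such objects. A direct summand of an object represented by a finite-dimensional module is again of this kind.

Let $\alpha\in I\setminus I^2$. Then $k[E]$ is free over $k[\alpha]\cong k[x]/(x^p)$, so restriction is defined on stable categories. Every $k[\alpha]$-module is a direct sum of blocks $J_i=k[x]/(x^i)$, and $J_i[1]\sim J_{p-i}$ for $0<i<p$. The Tate cohomology of a $k[\alpha]$-module $M$ is $2$-periodic, with
\[
\wh H^0(M)=\ker\alpha/\im\alpha^{p-1},\qquad \wh H^1(M)=\ker\alpha^{p-1}/\im\alpha .
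\]
The dimension of either group is the number of non-free blocks of $M$. In particular, a map is a stable isomorphism if and only if it is bijective on Tate cohomology.

\begin{Lemma}\label{lem:free}
Let $\alpha\in I\setminus I^2$.
\begin{enumerate}
\item Let $M=M_0\supset M_1\supset\cdots$ and $N=N_0\supset N_1\supset\cdots$ be $k[\alpha]$-modules with $M=\varprojlim M/M_j$ and $N=\varprojlim N/N_j$. A filtered map $M\to N$ which is a stable isomorphism on all graded pieces is a stable isomorphism. In particular, $M$ is free if all the $M_j/M_{j+1}$ are free.
\item If $E'\subset E$ and $\ol\alpha\notin E'_k$, then $(\Ind_{E'}^E M)|_\alpha$ is free for every $k[E']$-module $M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Consider the cone of the induced map between the periodic complexes that compute Tate cohomology. It has a complete filtration with acyclic graded pieces, so it is acyclic. For the last claim take $N=0$.

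(2) The radical filtration of $M$ gives a finite filtration of the induced module whose quotients are sums of copies of $k[E/E']$. These are free over $k[\alpha]$, because $\ol\alpha$ has non-zero image in $(E/E')_k$.
\end{proof}

The next lemma reads off a Jordan type from leading terms. Arguments of this kind are familiar from the theory of Galois scaffolds \cite{BCE}.

\begin{Lemma}\label{lem:chains}
Let $M$ be the space of formal series $\sum_{n\gg-\infty}c_ne_n$ with $c_n\in k$, and let $M_a$ be the subspace of series supported in $n\ge a$. Let $\alpha$ be a continuous operator on $M$ with $\alpha^p=0$ and
\[
\alpha e_n=\gamma(n)\,e_{n+s}+\text{higher terms}
\]
for some $s\ge1$. Put $Z:=\{n:\gamma(n)=0\}$, and assume that in each progression $n+s\ZZ$ exactly every $p$-th term lies in $Z$. Then:
\begin{enumerate}
\item for $0<j<p$, the multiplicity of $J_j$ in $M_a$ is the number of $z\in Z$ with $a+(j-1)s\le z<a+js$;
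\item for $a'\ge a$, the rank of $\wh H^0(M_{a'})\to\wh H^0(M_a)$ is the number of $z\in Z$ with $a'\le z<a+(p-1)s$;
\item for $a'\ge a+s$, the map $\wh H^1(M_{a'})\to\wh H^1(M_a)$ is zero.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each integer is uniquely of the form $z-is$ with $z\in Z$ and $0\le i<p$. Put $f_{z-is}:=\alpha^{p-1-i}e_{z-(p-1)s}$. The leading term of $f_n$ is a non-zero multiple of $e_n$, so the $f_n$ with $n\ge a$ form a topological basis of $M_a$. Hence $M_a$ is the product, over $z\in Z$ with $z\geq a$, of the cyclic modules
\[
\Span_k(f_{z-is}:0\le i<p,\ z-is\ge a).
\]
The factor indexed by $z$ has socle $kf_z$ and dimension $\min\{p,\lfloor(z-a)/s\rfloor+1\}$. A product of free $k[\alpha]$-modules is free, and the inclusion $M_{a'}\subset M_a$ respects the factors. This gives (1) and (2). A non-free factor of $M_a$ is generated by some $f_n$ with $n<a+s$. Its intersection with $M_{a+s}$ therefore lies in $\alpha M_a$, which gives (3).
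\end{proof}

Now let $M$ be a finite-dimensional $k[E]$-module. Freeness of $M|_\alpha$ depends only on $\ol\alpha$, and the rank variety $\mc V(M)\subset E_k$ is closed \cite{Ca}. It is unchanged by shifts and by duality.

The ranks of $\alpha,\ldots,\alpha^{p-1}$ on $M$ are lower semicontinuous functions of $\alpha\in I$. We call $\alpha\in I\setminus I^2$ \emph{generic for $M$} if all these ranks are maximal. Such elements form a dense open set. They are precisely the elements at which $M$ has its generic Jordan type. This notion depends only on the stable class of $M$ and is unchanged by shifts. An element is generic for a direct sum if and only if it is generic for each summand. We use the following result of Friedlander, Pevtsova and Suslin.

\begin{Theorem}[{\cite[Theorem~4.10]{FPS}}]\label{thm:FPS}
Let $\alpha,\alpha'\in I\setminus I^2$ satisfy $\ol\alpha=\ol{\alpha'}$. If $\alpha$ is generic for $M$, then so is $\alpha'$.
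\end{Theorem}

\section{Jordan types of local rings}\label{sec:local}
Let $s=bp^e$ be a positive integer with $p\nmid b$. For $n\in\ZZ$, let $\delta_s(n)\in\FF_p$ be the digit at $p^e$ in the $p$-adic expansion of $-n/b\in\ZZ_p$. Put
\[
\nu_j(s):=\#\{n\in\ZZ:(j-1)s\le n<js,\ \delta_s(n)=0\},\qquad N(s):=\sum_{j=1}^{p-1}\nu_j(s).
\]
If $p\nmid s$, then $\delta_s(n)=0$ means $p\mid n$, and so
\begin{equation}\label{eqn:nu}
\nu_j(s)=\left\lceil\frac{js}{p}\right\rceil-\left\lceil\frac{(j-1)s}{p}\right\rceil,\qquad N(s)=s-\left\lfloor\frac sp\right\rfloor .
\end{equation}
The goal of this section is the following result.

\begin{Theorem}\label{thm:flag}
There exist integers $m=s_1<s_2<\cdots<s_r$ and elements $\alpha_1,\ldots,\alpha_r\in I$, whose classes form a basis of $E_k$, with the following properties.
\begin{enumerate}
\item The prime-to-$p$ part of each $s_i$ belongs to $\{s_1,\ldots,s_r\}$. In particular $p\nmid m$.
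\item We have $\alpha_it^n=\delta_{s_i}(n)\,t^{n+s_i}+\text{higher terms}$, for all $n\in\ZZ$.
\item If $\alpha=\sum_{l\ge i}a_l\alpha_l$ with $a_l\in k$ and $a_i\ne0$, then
\[
\mc O|_\alpha\sim\bigoplus_{j=1}^{p-1}J_j^{\,\nu_j(s_i)}.
\]
For $i=1$ this holds for every $\alpha\in I$ with $\theta(\alpha)\ne0$.
\end{enumerate}
\end{Theorem}

The spaces $V_i:=\Span_k(\ol\alpha_i,\ldots,\ol\alpha_r)$ form the flag mentioned in the introduction; we put $V_{r+1}:=0$. By (2) and \eqref{eqn:first_order}, $V_2$ is the hyperplane $\theta=0$.

Let $R$ be the Hopf algebra of functions $E\to k$. Define $c_j\in R$ by
\[
\sigma(t)=t\cdot\sum_{j\ge0}c_j(\sigma)\,t^j ,
\]
so that $c_0=1$. Let $R_s$ be the span of the products $c_{j_1}\cdots c_{j_l}$ with $j_1+\cdots+j_l\le s$. The action is faithful, so the $c_j$ separate the points of $E$, and $R_s=R$ for large $s$. For $n\in\ZZ$ we have
\begin{equation}\label{eqn:cnj}
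\sigma(t^n)=t^n\cdot\sum_{j\geq0} c_{n,j}(\sigma)\,t^j\qquad\text{with }c_{n,j}\in R_j.
\end{equation}
Applying $\sigma$ to the series $\tau(t)$ gives $c_s(\sigma\tau)=\sum_jc_{j+1,s-j}(\sigma)\,c_j(\tau)$. Thus the comultiplication respects the filtration, and $\gr R$ is a commutative graded bialgebra of dimension $p^r$. As an algebra it is generated by the classes $\ol c_j\in R_j/R_{j-1}$.

\begin{Lemma}\label{lem:graded}
Every homogeneous primitive element of $\gr R$ is the class of an element of $\Hom(E,k)$. Moreover, there is a set $Y$ of homogeneous primitive elements of pairwise distinct degrees, and integers $h(y)\geq1$, such that
\[
\gr R=\bigotimes_{y\in Y}k[y]/(y^{p^{h(y)}}).
\]
\end{Lemma}
\begin{proof}
Let $y_1,\ldots,y_l$ be linearly independent homogeneous primitive elements. We claim that the monomials in them with all exponents less than $p$ are linearly independent. Otherwise, choose a relation $f(y)=0$ of minimal total degree $D$. By the grading, $f$ has no constant term. Applying the comultiplication, we see that the polynomial $f(T+T')-f(T)-f(T')$ vanishes at $T=y\otimes1$, $T'=1\otimes y$. Its exponents are less than $p$, and its degree is less than $D$ both in $T$ and in $T'$. By minimality it is the zero polynomial. So $f$ is additive with exponents less than $p$, hence linear. This is a contradiction.

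The graded space $\Pi$ of primitive elements therefore has dimension at most~$r$. It contains $\gr\Hom(E,k)$, which has dimension $r$, so the two are equal. It follows that the above monomials in a homogeneous basis of $\Pi$ form a basis of $\gr R$.

The $p$-th power map is a nilpotent semilinear operator on $\Pi$ which multiplies degrees by $p$. Since $k$ is perfect, $\Pi$ has a homogeneous basis made of chains $y,y^p,\ldots,y^{p^{h-1}}$ with $y^{p^h}=0$. Taking for $Y$ the set of their first terms gives the tensor decomposition. Finally, $\gr R$ has a generating set with at most one element in each degree. Hence the minimal generators $y\in Y$ have distinct degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
List the elements $y^{p^e}$ with $y\in Y$ and $0\le e<h(y)$ as $y_1,\ldots,y_r$, in the order of their degrees $s_1\le\cdots\le s_r$. Lift $y_i$ to $\chi_i\in\Hom(E,k)\cap R_{s_i}$. The monomials in the $\chi_i$ with exponents less than $p$ form a basis of $R$ compatible with the filtration. Let $\alpha_i\in k[E]$ be the linear form on $R$ that extracts the coefficient of $\chi_i$ in this basis. It vanishes on $R_{s_i-1}$, and in particular it lies in $I$. The classes $\ol\alpha_i$ form the basis of $E_k$ dual to the $\chi_i$. Since $R_{m-1}=k$ and $R_m=k\oplus k\theta$, we have $s_1=m$.

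Put $U:=\sum_j\ol c_j\in\gr R$. The class of $c_{n,j}$ is the component of $U^n$ of degree $j$. By \eqref{eqn:cnj}, the series $\alpha_it^n$ is divisible by $t^{n+s_i}$, and its coefficient at $t^{n+s_i}$ is the coefficient of $y_i$ in $U^n$.

Fix $y\in Y$ of degree $b$. Let $u=1+\lambda y+\cdots$ be the image of $U$ under the projection to $k[y]/(y^{p^{h(y)}})$. The homogeneous components of $U$ generate $\gr R$, so $\lambda\neq0$. Write $\beta_e$ for the element $\alpha_i$ attached to $y_i=y^{p^e}$. Then
\[
\beta_et^n=\gamma_e(n)\,t^{n+bp^e}+\text{higher terms},
\]
where $\gamma_e(n)$ is the coefficient of $y^{p^e}$ in $u^n$. As $u^{p^e}\equiv1+\lambda^{p^e}y^{p^e}\pmod{y^{p^e+1}}$, we have
\begin{equation}\label{eqn:gamma}
\gamma_e(0)=0,\qquad\gamma_e(n+p^e)=\gamma_e(n)+\lambda^{p^e}.
\end{equation}
In particular $\gamma_0(n)=\lambda n$. The equality $\beta_0^pt=0$ now gives $\prod_{i=0}^{p-1}(1+ib)=0$ in $k$, so $p\nmid b$. Together with Lemma~\ref{lem:graded}, this proves (1) and shows that the $s_i$ are distinct.

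We prove by induction on $e$ that
\begin{equation}\label{eqn:digit}
\gamma_e=-b\,\lambda^{p^e}\cdot\delta_{bp^e}.
\end{equation}
Both sides satisfy \eqref{eqn:gamma}. The numbers $-ib$ with $0\le i<p^e$ represent all residues modulo $p^e$, and the right-hand side vanishes on them. So it suffices to show that $\gamma_e(-ib)=0$ for $0<i<p^e$. Choose $j<e$ such that the digit of $i$ at $p^j$ is non-zero. Since $\beta_j$ and $\beta_e$ commute,
\[
\gamma_j(n+bp^e)\,\gamma_e(n)=\gamma_e(n+bp^j)\,\gamma_j(n).
\]
Take $n=-ib$. By \eqref{eqn:gamma} and the induction hypothesis, $\gamma_j(n+bp^e)=\gamma_j(n)\ne0$. Thus $\gamma_e(-ib)=\gamma_e(-(i-p^j)b)$. Repeating this step, we arrive at $\gamma_e(0)=0$. This proves \eqref{eqn:digit}, and (2) follows after rescaling the $\alpha_i$.

Finally, $\delta_s(n+s)=\delta_s(n)-1$. Hence (3) follows from Lemma~\ref{lem:chains}~(1) with $e_n=t^n$ and $a=0$, using (2) for the first claim and \eqref{eqn:first_order} for the second.
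\end{proof}

\begin{Lemma}\label{lem:more_blocks}
If $m>1$ and $i>1$, then $N(s_i)>N(m)$.
\end{Lemma}
\begin{proof}
Write $s_i=bp^e$ with $p\nmid b$. By Theorem~\ref{thm:flag}~(1) we have $b\ge m\geq2$. By \eqref{eqn:nu}, $N(b)$ counts the integers in $[1,b]$ that are prime to $p$. Thus $N(b)\ge N(m)$, and the inequality is strict if $e=0$, since then $b>m$.

Suppose that $e>0$, and split the integers in $[0,(p-1)s_i)$ into residue classes modulo $p^e$. Each class has $(p-1)b$ terms, and $\delta_{s_i}$ vanishes at every $p$-th of them. The class of $0$ contributes $\lceil(p-1)b/p\rceil=N(b)$ zeros. Every other class contributes at least one, because $(p-1)b\ge p$. Hence $N(s_i)>N(b)$.
\end{proof}

When $m=1$, the hyperplane $\theta=0$ causes no exception for elements of full rank.

\begin{Proposition}\label{prop:weak}
If $m=1$ and $\alpha$ has full rank, then $\mc O|_\alpha\sim J_1$ and $\DR|_\alpha\sim J_1^2$.
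\end{Proposition}
\begin{proof}
Write $E=E'\times E_2$, where $E_2=\ker\theta$. Put $q:=\#E'$ and $\mf m:=t\mc O$. The second ramification group of $E'$ is trivial. By a theorem of K\"ock \cite[Theorem~1.1]{Ko}, this implies that $\mf m$ is free of rank one over $\mc O^{E'}[E']$. Hence the quotients $Q_j:=\mf m^{jq+1}/\mf m^{(j+1)q+1}$, for $j\geq 0$, are isomorphic to $k[E']$. By the Hasse--Arf theorem \cite[IV, \S3]{Se}, the second lower jump of $E$, if there is one, is at least $q+1$. So $E_2$ acts trivially on $Q_j$, and $Q_j\cong k[E/E_2]$. By Lemma~\ref{lem:free}, $\mf m|_\alpha$ is free. Since $\mc O=k\oplus\mf m$, we get $\mc O|_\alpha\sim J_1$.

By the residue pairing, $\Omega[t^{-1}]/t^{-1}\Omega$ has an exhaustive increasing filtration whose quotients are the duals of the $Q_j$. It is therefore free over $k[\alpha]$. So is $\Omega[t^{-1}]\cong k((t))$, by the normal basis theorem. Hence $t^{-1}\Omega$ is free over $k[\alpha]$. As $t^{-1}\Omega/\Omega\cong k$, we obtain $\Omega|_\alpha\sim J_1[-1]$. Finally, $\DR=k\oplus[\mf m\to\Omega]$ gives $\DR|_\alpha\sim J_1\oplus J_1[-2]\sim J_1^2$.
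\end{proof}

\section{The local de Rham complex}\label{sec:dR}
Put $x:=t^p$. The cohomology groups of $\DR$ are $A:=k[[x]]$ and $B:=\Omega/d\mc O$. Each element of $B$ is the class of a unique form $g\,dt/t$ with $g\in xA$, and we denote it by $g\eta$. We use the $E$-stable filtrations
\[
A_j:=x^jA\quad(j\geq0),\qquad B_j:=x^jA\,\eta\quad(j\ge1).
\]
The group $E$ acts trivially on $A/A_{m+1}$. This ring is the Frobenius twist of $\mc O/t^{m+1}\mc O$, the ring of functions on the fixed scheme of $E$.

\begin{Theorem}\label{thm:localization}
In the stable category of $k[E]$ there is a morphism $\DR\to A/A_{m+1}$ whose restriction to $k[\alpha]$ is an isomorphism for every $\alpha\in I$ with $\theta(\alpha)\ne0$. For such $\alpha$ we thus have $\DR|_\alpha\sim J_1^{m+1}$.
\end{Theorem}

We need two lemmas. Put $C(T,T'):=\big((T+T')^p-T^p-T'^p\big)/p\in\ZZ[T,T']$. The function $\zeta(\sigma,\tau):=C(\theta(\sigma),\theta(\tau))$ is a $2$-cocycle of $E$ with values in $k$.

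\begin{Lemma}\label{lem:euler}
For $\alpha\in I\setminus I^2$, the restriction of $\zeta$ to $H^2(k[\alpha],k)\cong k$ is non-zero if and only if $\theta(\alpha)\ne0$.
\end{Lemma}
\begin{proof}
Extend $\zeta$ bilinearly to $k[E]$ and evaluate it on the cycle $\alpha^{p-1}\otimes\alpha$ of the bar complex. Taking finite differences, we see that the function $\sigma\mapsto\theta(\sigma)^j$ vanishes on $I^{j+1}$ and takes the value $j!\,\theta(\alpha)^j$ on $\alpha^j$. So only the term $T^{p-1}T'$ of $C$ contributes, and
\[
\zeta(\alpha^{p-1},\alpha)=(p-1)!\,\theta(\alpha)^p=-\theta(\alpha)^p.
\]
The same computation for the group $\ZZ/p$ shows that this cycle is non-zero in the one-dimensional space $H_2(k[\alpha],k)$. The lemma follows.
\end{proof}

For a $k[E]$-module $M$, let $P_n(M):=k[E]^{\otimes(n+1)}\otimes M$ be the terms of the bar resolution, and put $S(M):=\coker(P_3(M)\to P_2(M))$. Then $S(M)\sim M[-2]$, naturally in $M$. The functor $S$ is the tensor product with a bimodule that is finitely generated and projective on the right. It is therefore exact and commutes with inverse limits.

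\begin{Lemma}\label{lem:cocycle}
There is a $k[E]$-linear map $\varphi:S(B)\to A$ such that:
\begin{enumerate}
\item $\DR$ is stably isomorphic to the cone of $\varphi$;
\item $\varphi(S(B_j))\subset A_{j+m}$ for all $j\geq1$, and each induced map
\[
S(k)=S(B_j/B_{j+1})\to A_{j+m}/A_{j+m+1}=k
\]
is given by the cocycle $\zeta$.
\end{enumerate}
Moreover, $\sigma(g\eta)=\sigma(g)\,a_\sigma\,\eta$, where $a_\sigma\equiv1+m\,\theta(\sigma)^px^m\pmod{x^{m+1}}$.
\end{Lemma}
\begin{proof}
Write $\sigma(t)=t(1+u_\sigma)$, and let $\ell(T):=\sum_{i=1}^{p-1}(-1)^{i-1}T^i/i$ be the truncated logarithm. Then
\[
\sigma\Big(\frac{dt}t\Big)=\frac{dt}t+d\,\ell(u_\sigma)+\frac{u_\sigma^{p-1}\,du_\sigma}{1+u_\sigma}.
\]
The last summand equals $(m\,\theta(\sigma)^pt^{pm}+\cdots)\,dt/t$. Integrating its terms with exponents prime to $p$, we obtain $a_\sigma\in A$ and $f_\sigma\in\mc O$ with
\[
\sigma\Big(\frac{dt}t\Big)=a_\sigma\frac{dt}t+df_\sigma,\qquad f_\sigma\equiv\ell(u_\sigma)\pmod{t^{pm+1}},
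\]
and with $a_\sigma$ as in the statement. This proves the last claim.

Define $k[E]$-linear maps $P_0(B)\to\Omega$ and $P_1(B)\to\mc O$ by
\[
1\otimes g\eta\mapsto g\,\frac{dt}t,\qquad 1\otimes\sigma\otimes g\eta\mapsto\sigma(g)f_\sigma .
\]
They commute with the differentials, so they give a morphism of exact sequences
\[
\begin{array}{ccccccccccc}
0&\to&S(B)&\to&P_1(B)&\to&P_0(B)&\to&B&\to&0\\
&&\downarrow\varphi&&\downarrow&&\downarrow&&\|&&\\
0&\to&A&\to&\mc O&\to&\Omega&\to&B&\to&0.
\end{array}
\]
Since $P_0(B)$ and $P_1(B)$ are free, (1) follows. Explicitly,
\[
\varphi(1\otimes\sigma\otimes\tau\otimes g\eta)=\sigma\tau(g)\cdot\kappa(\sigma,\tau),\qquad
\kappa(\sigma,\tau):=\sigma(f_\tau)-f_{\sigma\tau}+\sigma(a_\tau)f_\sigma\in A.
\]
The functional equation of the logarithm gives the following congruence in $\ZZ_{(p)}[T,T']$, modulo terms of degree greater than $p$:
\[
\ell(T)+\ell(T')-\ell(T+T'+TT')\equiv(-1)^{p-1}C(T,T').
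\]
We have $1+u_{\sigma\tau}=(1+u_\sigma)(1+\sigma(u_\tau))$, and $(\sigma(a_\tau)-1)f_\sigma$ is divisible by $t^{pm+m}$. Hence, modulo $t^{pm+1}$,
\[
\kappa(\sigma,\tau)\equiv\ell(u_\sigma)+\ell(\sigma(u_\tau))-\ell(u_{\sigma\tau})\equiv\zeta(\sigma,\tau)\,x^m .
\]
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
Since $B=B_1$, the image of $\varphi$ lies in $A_{m+1}$. So the cone of $\varphi$ maps onto $A/A_{m+1}$, and the kernel is the cone of $\varphi:S(B)\to A_{m+1}$. This last map is a filtered map of complete modules, given by $\zeta:S(k)\to k$ on each graded piece. Over $k[\alpha]$ we have $S(k)\sim J_1$. If $\theta(\alpha)\neq0$, then by Lemma~\ref{lem:euler} $\zeta$ restricts to a non-zero stable endomorphism of $J_1$, that is, to an isomorphism. Lemma~\ref{lem:free}~(1) now shows that the kernel is stably zero over $k[\alpha]$.
\end{proof}

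Let $\theta^{(p)}$ denote the homomorphism $\sigma\mapsto\theta(\sigma)^p$. It is proportional to $\theta$ if and only if $\theta(E)$ is cyclic.

\begin{Proposition}\label{prop:dR_jump}
Suppose that $p>2$ and $m>1$. If $\alpha\in I$ satisfies $\theta(\alpha)=0$ and $\theta^{(p)}(\alpha)\ne0$, then $\DR|_\alpha$ has at least $m+2$ non-free blocks.
\end{Proposition}
\begin{proof}
By the last claim of Lemma~\ref{lem:cocycle}, we have, up to higher terms,
\[
\alpha\,x^n=n\,\theta^{(p)}(\alpha)\,x^{n+m},\qquad\alpha\,(x^n\eta)=(n+m)\,\theta^{(p)}(\alpha)\,x^{n+m}\eta .
\]
Thus Lemma~\ref{lem:chains} applies with $s=m$ to $A[x^{-1}]$, where $Z=p\ZZ$, and to $B[x^{-1}]$, where $Z=p\ZZ-m$. It shows that $A$ and $B$ both have $N:=m-\lfloor m/p\rfloor$ non-free blocks.

The map $\varphi$ factors through $A_{m+1}$, so it is zero on $\wh H^1$ by Lemma~\ref{lem:chains}~(3). Let $\rho$ be its rank on $\wh H^0$. The long exact sequence of the cone gives
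\begin{equation}\label{eqn:count}
\dim_k\wh H^0(\DR)=2N-\rho .
\end{equation}

Let $n_0$ be the least multiple of $p$ greater than $m$. Our assumptions give $n_0\le m+p-1\le(p-1)m$. Since $p\nmid(p-1)m$, in fact $n_0<(p-1)m$. By Lemma~\ref{lem:chains}~(2), the map $\wh H^0(B_{n_0-m})\to\wh H^0(B)$ is onto, and by periodicity it stays onto after applying $S$. By Lemmas~\ref{lem:euler} and~\ref{lem:cocycle}, the composition
\[
\wh H^0(S(B_{n_0-m}))\to\wh H^0(A_{n_0})\to\wh H^0(A_{n_0}/A_{n_0+1})
\]
is zero. Hence the image of $\wh H^0(S(B))$ in $\wh H^0(A)$ is contained in the image of $\wh H^0(A_{n_0+1})$. Lemma~\ref{lem:chains}~(2) now gives
\[
\rho\le\#\{z\in p\ZZ:n_0<z<(p-1)m\}=N-\lfloor m/p\rfloor-2 .
\]
By \eqref{eqn:count}, the number of non-free blocks is at least $N+\lfloor m/p\rfloor+2=m+2$.
\end{proof}

\begin{Remark}
Let $p=2$ and $\theta^{(p)}(\alpha)\neq0$. Then \eqref{eqn:count} still holds, and $\rho=0$ by Lemma~\ref{lem:chains}~(2). So $\DR|_\alpha\sim J_1^{m+1}$ even if $\theta(\alpha)=0$. The assumption $p>2$ in part~(3) of Main Theorem is therefore necessary.
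\end{Remark}

\section{Proof of Main Theorem}\label{sec:proof}
For $P\in X$, let $E_P\subset E$ be the stabilizer, and let $\wh{\mc O}_P$ and $\DR_P$ be the completed local ring and its de Rham complex. The following lemma is a weak form, in the stable category, of the local--global decompositions studied in \cite{Ga2}.

\begin{Lemma}\label{lem:local_global}
In the stable category of $k[E]$ we have
\begin{equation}\label{eqn:local_global}
R\Gamma(X,\mc O_X)\sim\bigoplus_P\Ind_{E_P}^E\wh{\mc O}_P,\qquad R\Gamma_{dR}(X)\sim\bigoplus_P\Ind_{E_P}^E\DR_P,
\end{equation}
where $P$ runs over representatives of the orbits with $E_P\ne1$. If $X^E\ne\varnothing$, then moreover
\begin{equation}\label{eqn:split}
R\Gamma(X,\mc O_X)\sim k\oplus H^1(X,\mc O_X)[-1],\quad R\Gamma_{dR}(X)\sim k\oplus H^1_{dR}(X)[-1]\oplus k[-2].
\end{equation}
\end{Lemma}
\begin{proof}
Let $T\subset X$ be a non-empty finite $E$-stable set containing all points with $E_P\ne1$, and put $W:=X\setminus T$. For $\mc F=\mc O_X$ or $\Omega_X$, the cohomology of $\mc F$ is computed by the complex
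\[
\mc F(W)\oplus\bigoplus_{P\in T}\wh{\mc F}_P\to\bigoplus_{P\in T}\wh{\mc F}_P[t_P^{-1}],
\]
where $t_P$ is a uniformizer at $P$. These complexes are compatible with $E$ and with $d$. As $E$ acts freely on the affine curve $W$, the ring $\mc O_X(W)$ contains an element of trace $1$. By Higman's criterion, any $\mc O_X(W)$-module with a semilinear action of $E$ is then projective, hence free, over $k[E]$. This applies to $\mc F(W)$ and to the term on the right. Free orbits in $T$ also contribute free modules, and \eqref{eqn:local_global} follows.

Let $P\in X^E$. Evaluation at $P$ splits off $H^0=k$ from both complexes. The residue sequence $0\to\Omega_X^\bullet\to\Omega_X^\bullet(\log P)\to k_P[-1]\to0$ gives an equivariant map $k[-2]\to R\Gamma_{dR}(X)$ that is bijective on $H^2$. This splits off $H^2$ and proves \eqref{eqn:split}.
\end{proof}

Applying the lemma to the group $E_P$, we see that $\wh{\mc O}_P$ and $\DR_P$ are stably isomorphic to finite-dimensional $k[E_P]$-modules. So we may speak of generic elements for them.

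\begin{proof}[Proof of Main Theorem]
By Serre duality, $\alpha$ acts on $H^0(X,\Omega_X)$ as the transpose of $\alpha^*$ acting on $H^1(X,\mc O_X)$. Here $*$ is the involution of $k[E]$ induced by $\sigma\mapsto\sigma^{-1}$. Since $\ol{\alpha^*}=-\ol\alpha$, the elements $\alpha$ and $\alpha^*$ satisfy the same hypotheses. We may thus replace $H^0(X,\Omega_X)$ by $H^1(X,\mc O_X)$ in the statement. As $\alpha$ has full rank, \eqref{eqn:local_global} and Lemma~\ref{lem:free}~(2) give
\begin{equation}\label{eqn:fixed}
R\Gamma(X,\mc O_X)|_\alpha\sim\bigoplus_{P\in X^E}\wh{\mc O}_P|_\alpha,\qquad R\Gamma_{dR}(X)|_\alpha\sim\bigoplus_{P\in X^E}\DR_P|_\alpha .
\end{equation}

(1) Here $R\Gamma(X,\mc O_X)|_\alpha\sim0$. Hence the connecting map $H^1(X,\mc O_X)\to H^0(X,\mc O_X)[2]$ is a stable isomorphism over $k[\alpha]$, and $H^1(X,\mc O_X)|_\alpha\sim J_1$.

The same argument applies to the sheaf $\mc O_X^p$ of $p$-th powers, which is the structure sheaf of the Frobenius twist of $X$. The inclusion $\mc O_X^p\subset\mc O_X$ is bijective on $H^0$. Therefore $H^1(X,\mc O_X^p)\to H^1(X,\mc O_X)$ is a stable isomorphism over $k[\alpha]$. This map factors through $H^1_{dR}(X)$. Consequently the Hodge--de Rham sequence
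\[
0\to H^0(X,\Omega_X)\to H^1_{dR}(X)\to H^1(X,\mc O_X)\to0
\]
splits in the stable category of $k[\alpha]$, and $H^1_{dR}(X)|_\alpha\sim J_1^2$.

(2) For each $P\in X^E$ we have
\begin{equation}\label{eqn:local_types}
\wh{\mc O}_P|_\alpha\sim\bigoplus_{j=1}^{p-1}J_j^{\,\nu_j(m_P)},\qquad\DR_P|_\alpha\sim J_1^{m_P+1}.
\end{equation}
This follows from Theorems~\ref{thm:flag} and~\ref{thm:localization} if $m_P>1$, and from Proposition~\ref{prop:weak} if $m_P=1$. Compare \eqref{eqn:fixed} with \eqref{eqn:split}, and recall that $J_j[1]\sim J_{p-j}$. We obtain \eqref{eqn:dR}. We also find that for $0<i<p$ the multiplicity of $J_i$ in $H^1(X,\mc O_X)|_\alpha$ is $\sum_P\nu_{p-i}(m_P)-\llbracket i=p-1\rrbracket$. By \eqref{eqn:nu}, this equals $d_i$.

(3) The formulas \eqref{eqn:dR}, \eqref{eqn:Hodge} and \eqref{eqn:local_types} hold on a dense open subset of $I$, so they give the generic Jordan types. By Lemma~\ref{lem:local_global}, it suffices to show that $\alpha$ is not generic for the summand $\wh{\mc O}_P$ and, if $p>2$, for the summand $\DR_P$.

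Apply Theorem~\ref{thm:flag} at $P$. Since $\theta_P(\alpha)=0$, we have $\ol\alpha=\ol{\alpha'}$ for some $\alpha'=\sum_{l\ge i}a_l\alpha_l$ with $i>1$ and $a_i\ne0$. By Lemma~\ref{lem:more_blocks}, $\wh{\mc O}_P|_{\alpha'}$ has more than $N(m_P)$ non-free blocks. So $\alpha'$ is not generic for $\wh{\mc O}_P$, and by Theorem~\ref{thm:FPS} neither is $\alpha$.

Now let $p>2$. The group $\theta_P(E)$ is not cyclic, for otherwise the hyperplane $\theta_P=0$ would equal $(\ker\theta_P)_k$ and $\alpha$ would not have full rank. Hence $\theta_P^{(p)}$ is not proportional to $\theta_P$. The condition $\theta_P^{(p)}(\beta)\ne0$ therefore defines a dense subset of the linear space $\{\beta\in I:\theta_P(\beta)=0\}$. By Proposition~\ref{prop:dR_jump}, no element of this subset is generic for $\DR_P$. Being generic is an open condition, so $\alpha$ is not generic either.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
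(1) The module determines the set of classes $\ol\alpha$ of non-generic elements of full rank. By Main Theorem, this is the set of classes of full rank on the hyperplanes $\theta_P=0$ with $m_P>1$. If $\theta_P(E)$ is cyclic, the hyperplane contains no such class. Otherwise it is contained in none of the finitely many spaces $E'_k$ with $E'\neq E$, so such classes are dense in it. Taking the closure, we recover exactly the hyperplanes of the second kind.

(2) By duality we may take a summand $M$ of $H^1(X,\mc O_X)|_E$. We use the following consequence of semicontinuity: if the Jordan type of a module is constant on an irreducible subvariety of $I\setminus I^2$, then so is the Jordan type of each of its direct summands.

Suppose first that $X^E\ne\varnothing$. For a point $P$ with $E_P\neq1$, let $M_P$ be a finite-dimensional $k[E_P]$-module with $M_P\sim\wh{\mc O}_P$. Let $L$ be a direct summand of $M_P$, and let $(V_i)$ be the flag in $(E_P)_k$ given by Theorem~\ref{thm:flag}. By part~(3) of that theorem, each set $V_i\setminus V_{i+1}$ is either contained in $\mc V(L)$ or disjoint from it. As $\mc V(L)$ is closed, it is one of the spaces $V_i$.

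The rank variety of $\Ind_{E_P}^EL$ is the same space. Indeed, it lies in $(E_P)_k$ by Lemma~\ref{lem:free}~(2), and the restriction of $\Ind_{E_P}^EL$ to $E_P$ is a sum of copies of $L$. If $L$ is indecomposable, then so is $\Ind_{E_P}^EL$, by Green's theorem \cite[I, \S3.13]{Be}. By Lemma~\ref{lem:local_global} and the Krull--Schmidt theorem, $M[-1]$ is stably a direct sum of such induced modules. This proves the claim in this case.

If $X^E=\varnothing$, then by part~(1) of Main Theorem the Jordan type of $M$ is constant on the elements of full rank. So $\mc V(M)$ is either all of $E_k$, or the union of the varieties $\mc V(M|_{E'})$ over the proper subgroups $E'\subset E$. We conclude by induction on $r$.
\end{proof}

\section{An example -- superelliptic curves with a large group of translations}\label{sec:example}
Let $V\subset k$ be an $\FF_p$-subspace with basis $v_1,\ldots,v_r$, and let $m\ge2$ be prime to $p$. Consider the curve $X$ of genus $\frac12(p^r-1)(m-1)$ with affine equation
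\[
y^m=\prod_{v\in V}(x-v).
\]
The group $E:=V$ acts by $\sigma_v(x)=x+v$ and $\sigma_v(y)=y$. In \cite[\S7]{GK} the de Rham cohomology of such curves is computed for a group containing only one subgroup of order $p$ of $V$. We can now treat all shifted cyclic subgroups of $k[V]$.

The only point with a non-trivial stabilizer is the point $P$ at infinity. Hence \eqref{eqn:fixed} holds for every $\alpha\in I\setminus I^2$, whether or not it has full rank. For the uniformizer $t=x^{-1/m}$ at $P$ we have
\[
\sigma_v(t)=t\,(1+vt^m)^{-1/m}.
\]
Thus $m_P=m$ and $\theta_P(\sigma_v)=-v/m$. The space $R_s$ consists of the polynomial functions of $v\in V$ of degree at most $s/m$. So we may take $\chi_i(\sigma_v)=v^{p^{i-1}}$, and $s_i=mp^{i-1}$. Theorems~\ref{thm:flag} and~\ref{thm:localization}, combined with \eqref{eqn:split}, give the following.

\begin{Proposition}
Let $\alpha\equiv\sum_la_l(\sigma_{v_l}-1)\pmod{I^2}$ with $\ol\alpha\neq0$, and let $e\geq0$ be the least integer such that $\sum_la_lv_l^{p^e}\ne0$.
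\begin{enumerate}
\item If $e=0$, then $H^1_{dR}(X)|_\alpha\cong J_{p-1}^{\,m-1}\oplus J_p^{\,(m-1)(p^{r-1}-1)}$.
\item There exists $\alpha'\equiv\alpha\pmod{I^2}$ such that
\[
H^1(X,\mc O_X)|_{\alpha'}\oplus J_{p-1}\sim\bigoplus_{j=1}^{p-1}J_{p-j}^{\,\nu_j(mp^e)}.
\]
If $e=0$, every $\alpha'\equiv\alpha\pmod{I^2}$ has this property.
\end{enumerate}
\end{Proposition}

For instance, let $p=3$ and $r=m=2$, so that $X$ has genus $4$. Then $\nu_1(2)=\nu_2(2)=1$ and $\nu_1(6)=\nu_2(6)=2$. The Jordan type in (2) is therefore $J_3\oplus J_1$ for $e=0$, and $J_2\oplus J_1^2$ for $e=1$. One can check this on the dual module, which has the basis $x^i\,dx/y$ with $0\le i\le3$. A non-trivial translation acts on the polynomials of degree at most three with blocks of sizes $3$ and $1$. The element $\alpha_2$ acts, up to a scalar, by taking the coefficient of $v^3$ in $f(x+v)$, so it has rank one.

\end{document}
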